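\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}

\begin{document}

\title{Bordism-finiteness and the complex projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of Dessai's bordism-finiteness theorem for
$S^3$-manifolds. A path from an $S^3$-fixed point to an $S^1$-fixed point
sweeps out a map from $\C P^2$ into the manifold. The theorem follows by
applying Bott's residue formula once to $\C P^2$ and once to the manifold.
The proof also bounds the Pontrjagin numbers explicitly.
\end{abstract}

\section{Introduction}\label{intro}

Bott's residue formula expresses the Pontrjagin numbers of a manifold through
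the weights of a circle action with isolated fixed points. To confine the
oriented bordism class to a finite set it is therefore enough to bound the
number of fixed points, which is the Euler characteristic, and the size of the
weights.

Dessai \cite{De1} found conditions under which the weights are bounded in
terms of the dimension alone. Throughout, manifolds are smooth, closed and
oriented, and actions are smooth. The first condition concerns an action of
$S^3$:
\begin{equation}
M^{S^3}\neq\emptyset\quad\text{and}\quad M^{S^1}\text{ is finite.}\tag{$\ast$}
\end{equation}
All circles in $S^3$ are conjugate, so the choice of $S^1$ does not matter.
The second condition is that $M$ be {\bf semi-negative}, meaning that
\begin{equation}\label{semineg}
N\cdot p_1(M)+y_1^2+\dots+y_k^2=0
\end{equation}
for some integers $N\geq 1$, $k\geq 0$ and some $y_j\in H^2(M;\Z)$. These data
may vary with $M$.

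\begin{theorem}[Dessai {\cite[Th.~3.4]{De1}}]\label{main}
Fix $m$ and $C$. Only finitely many elements of $\Omega^{SO}_m$ are
represented by connected semi-negative manifolds $M$ which have
$\chi(M)\leq C$ and carry an $S^3$-action with property $(\ast)$.
\end{theorem}

\noindent
The case $p_1(M)=0$ is Theorem 1.1 of \cite{De1}.

Let $w(q)$ be the sum of the squares of the tangential weights at an
$S^1$-fixed point $q$. We keep Dessai's plan, which is to compare $w(q)$ with
its value at an $S^3$-fixed point $o$. In \cite{De1} the comparison is made by
realizing the $y_j$ by line bundles, lifting the action to them with the
theorem of Hattori and Yoshida \cite{HY}, and studying the spectral sequence
of the Borel construction. The same method is used for $Pin(2)$-actions in
\cite{De2}. Finiteness is then obtained by gluing manifolds with equal fixed
point data and appealing to equivariant index theory. We are not aware of
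another proof in the literature.

Here we observe that a path from $o$ to $q$ sweeps out a map
$f:\C P^2\to M$ with
\[
\langle f^*p_1(M),[\C P^2]\rangle=w(q)-w(o).
\]
Squares are non-negative on $\C P^2$, so (\ref{semineg}) gives $w(q)\leq w(o)$
at once. The $y_j$ enter only as ordinary cohomology classes, and the line
bundles, the lifting theorem and the spectral sequence all drop out. The
residue formula proves the displayed identity and also bounds the Pontrjagin
numbers directly, so gluing and index theory are not needed either. Beyond it
we use only the Poincar\'e--Hopf theorem, the weights of the representations
of $S^3$, and Thom's description of $\Omega^{SO}_m$ up to a finite group.

The map $f$ is modelled on a familiar device for circle actions: a path between
two fixed points sweeps out a $2$-sphere, on which the first Chern class
measures a difference of weights. Equivariant bundles over cohomogeneity one
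manifolds, such as the $S^3$-manifold $\C P^2$, were described through their
isotropy representations by Hambleton and Hausmann \cite{HH} and by Grove and
Ziller \cite{GZ1,GZ2}, who also compute Pontrjagin classes from such data. Our
contribution is the use of $\C P^2$ as a test space for an arbitrary manifold
with property $(\ast)$.

Section \ref{weights} contains the construction of $f$ and the bound on the
weights. In Section \ref{bordfin} we deduce Theorem \ref{main}, and afterwards
recover Dessai's refinement for bordism groups which keep track of the relation
(\ref{semineg}). Section \ref{examples} illustrates the key identity for linear
actions.

\section{Weights}\label{weights}

We first fix notation. Let $S^1$ act with isolated fixed points on a manifold
$X$ of dimension $2n>0$, and let $E\to X$ be an equivariant real vector bundle
of rank $2r$. The fibre $E_q$ over a fixed point can be identified with $\C^r$
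so that $\lambda\in S^1$ acts by
$\operatorname{diag}(\lambda^{a_1},\dots,\lambda^{a_r})$. The integers
$a_1,\dots,a_r$, unique up to order and sign, are the {\bf weights} of $E$ at
$q$. We write $\sigma_i(E_q)$ for the $i$-th elementary symmetric function of
$a_1^2,\dots,a_r^2$.

The weights of $TX$ are non-zero. Choose their signs so that the identification
$T_qX\cong\C^n$ preserves orientation, and let $e(q)$ be their product.

\begin{theorem}[Residue formula \cite{Bo,BV,AB}]\label{residue}
If $\dim X=4d$ and $i_1+\dots+i_s=d$, then
\[
\langle p_{i_1}(E)\cdots p_{i_s}(E),[X]\rangle
=\sum_{q\in X^{S^1}}\frac{\sigma_{i_1}(E_q)\cdots\sigma_{i_s}(E_q)}{e(q)}.
\]
\end{theorem}

We identify $S^3$ with $SU(2)$ and $\lambda\in S^1$ with
$\operatorname{diag}(\lambda,\lambda^{-1})$. For the rest of this section $M$
is a connected manifold of dimension $m>0$ with an action satisfying $(\ast)$,
and $o\in M^{S^3}$. Since $o$ is an isolated $S^1$-fixed point, $m$ is even.
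For $q\in M^{S^1}$ put $w(q):=\sigma_1(T_qM)$.

\begin{lemma}\label{bound}
If $M$ is semi-negative, then $w(q)\leq w(o)\leq m^3$ for all $q\in M^{S^1}$.
\end{lemma}

\begin{proof}
Take $f:\C P^2\to M$ from Lemma \ref{plane} below and write $f^*y_j=b_jx$,
where $x$ generates $H^2(\C P^2;\Z)$. Pulling back (\ref{semineg}) and
evaluating on $[\C P^2]$ gives
\begin{equation}\label{squares}
N\cdot\bigl(w(q)-w(o)\bigr)+b_1^2+\dots+b_k^2=0,
\end{equation}
so $w(q)\leq w(o)$. The $S^3$-module $T_oM\otimes\C$ is a sum of irreducible
representations of dimension at most $m$, and the irreducible representation
of dimension $r$ has weights $r-1,r-3,\dots,1-r$. Hence each of the $m/2$
weights at $o$ has absolute value less than $m$, and $w(o)\leq m^3$.
\end{proof}

\begin{lemma}\label{plane}
For every $q\in M^{S^1}$ there is a smooth equivariant map $f:\C P^2\to M$ with
\[
\langle f^*p_1(M),[\C P^2]\rangle=w(q)-w(o).
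\]
Here $S^3$ acts on $\C P^2=P(\C\oplus\C^2)$ by $g[z_0:v]=[z_0:gv]$.
\end{lemma}

\begin{proof}
Choose a smooth path $c:[0,\pi/2]\to M$ from $o$ to $q$ which is constant near
both ends. With $v_0=(1,0)\in\C^2$ define
\[
f\bigl([\cos t:\sin t\cdot gv_0]\bigr):=g\cdot c(t),
\qquad t\in[0,\pi/2],\ g\in S^3 .
\]
As $S^3$ acts simply transitively on the unit sphere of $\C^2$, every point of
$\C P^2$ has this form. The point determines $t$, and for $0<t<\pi/2$ it also
determines $g$, both smoothly. At $t=0$ the element $g$ is arbitrary, and $S^3$
fixes $o$. At $t=\pi/2$ the coset $gS^1$ is determined, and $S^1$ fixes $q$.
Thus $f$ is well defined and equivariant. It is constant near $[1:0:0]$. Near
the line $z_0=0$ it is the projection $[z_0:v]\mapsto[v]\in\C P^1=S^3/S^1$
followed by $gS^1\mapsto gq$. So $f$ is smooth.

The circle acts on $\C P^2$ by $[z_0:\lambda z_1:\lambda^{-1}z_2]$. With
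$\tau=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)\in S^3$, its
fixed point data are
\[
\begin{array}{c|ccc}
\text{fixed point}&[1:0:0]&[0:1:0]&[0:0:1]\\ \hline
\text{tangential weights}&1,\,-1&-1,\,-2&1,\,2\\
e&-1&2&2\\
\text{image under }f&o&q&\tau q
\end{array}
\]
Since $\tau\lambda\tau^{-1}=\lambda^{-1}$, the weights of $M$ at $q$ and at
$\tau q$ agree up to sign, and $w(\tau q)=w(q)$. Theorem \ref{residue} for
$E=f^*TM$ now gives
\[
\langle f^*p_1(M),[\C P^2]\rangle
=-w(o)+\frac{w(q)}2+\frac{w(\tau q)}2=w(q)-w(o).\qedhere
\]
\end{proof}

\section{Bordism-finiteness}\label{bordfin}

By Thom's theorem (see \cite[\S 18]{MS}) the group $\Omega^{SO}_m$ is finitely
generated, and it is finite unless $4$ divides $m$. A class with vanishing
Pontrjagin numbers is torsion. So only finitely many classes have given
Pontrjagin numbers.

\begin{proof}[Proof of Theorem \ref{main}]
The case $m=0$ is trivial, so we may assume $m=4d>0$. The vector field
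generating the $S^1$-action vanishes exactly at the fixed points, and has index
$+1$ at each of them because its linearization is invertible and
skew-symmetric. By the Poincar\'e--Hopf theorem there are $\chi(M)\leq C$ fixed
points. At each of them $|e(q)|\geq1$, and by Lemma \ref{bound}
\[
0\leq\sigma_i(T_qM)\leq w(q)^i\leq m^{3i}.
\]
Theorem \ref{residue} for $E=TM$ shows that every Pontrjagin number satisfies
\[
\bigl|\langle p_{i_1}(M)\cdots p_{i_s}(M),[M]\rangle\bigr|\leq C\cdot m^{3d}.
\]
These numbers are integers, so they take only finitely many values.
\end{proof}

\begin{remark}
Semi-negativity was used only to bound $\langle f^*p_1(M),[\C P^2]\rangle$ from
above. If this number is at most $K$ for all equivariant maps $f$, the same
proof gives the bound $C\cdot(m^3+K)^d$. One can take $K=0$ whenever
(\ref{semineg}) holds with real classes $y_j$. As $\C P^2$ is simply connected,
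it is even enough that such a relation holds on the universal cover of $M$.
\end{remark}

We turn to the refinement. Fix $k$ and $N$, put
$P:=BSO\times(\C P^\infty)^k$, and let $x_j\in H^2(P;\Z)$ be the generator from
the $j$-th copy of $\C P^\infty$. Let $B$ be the homotopy fibre of the map
$P\to K(\Z,4)$ given by $\kappa:=-Np_1+\sum x_j^2$. A {\bf $B$-manifold} is a
manifold $M$ with a lift of its stable normal bundle along $B\to BSO$. The
pullbacks $y_j$ of the $x_j$ then satisfy (\ref{semineg}).

\begin{theorem}[Dessai {\cite[Th.~3.6]{De1}}]\label{refined}
Fix $m$, $C$, $k$ and $N$. Only finitely many elements of $\Omega^B_m$ are
represented by connected $B$-manifolds $M$ which have $\chi(M)\leq C$ and carry
an $S^3$-action with property $(\ast)$.
\end{theorem}

\noindent
Here we use the general form of Theorem \ref{residue} \cite{BV,AB}. Write
$H^*_{S^1}(pt;\R)=\R[u]$ and let $X$ be as in Section \ref{weights}. If
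$\alpha\in H^{2l}_{S^1}(X;\R)$ restricts to $\alpha(q)u^l$ at the fixed point
$q$, then $\sum_q\alpha(q)/e(q)$ vanishes for $l<n$, and for $l=n$ it is the
value on $[X]$ of the ordinary class underlying $\alpha$. The equivariant
Pontrjagin class $\alpha=p_i(E)$ has $\alpha(q)=\sigma_i(E_q)$.

\begin{proof}
Again let $m>0$. We extend $y_j$ to an equivariant class by the usual moment
map formula for semi-simple groups. Represent $y_j$ by an $S^3$-invariant
closed $2$-form $\omega$. The vector field $\xi$ generating the $S^1$-action is
a bracket $[\eta,\zeta]$ of fundamental vector fields of $S^3$. The form
$\iota_\zeta\omega$ is closed, so the function $h:=\iota_\eta\iota_\zeta\omega$
satisfies
\[
dh=L_\eta\iota_\zeta\omega=\iota_\xi\omega,\qquad h(o)=0.
\]
Thus $\omega+uh$ is closed under $d-u\iota_\xi$ and defines an extension
$\hat y_j\in H^2_{S^1}(M;\R)$ of $y_j$ with $\hat y_j(o)=0$.

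Given $q\in M^{S^1}$, apply the residue formula on $\C P^2$ to $f^*\hat y_j$
and to its square. The first gives $\hat y_j(\tau q)=-\hat y_j(q)$, and the
second then gives $\hat y_j(q)^2=b_j^2$. By (\ref{squares}) this is at most
$Nm^3$. The residue formula on $M$ now shows that each monomial of degree $m$
in the $y_j$ and $p_i(M)$ evaluates on $[M]$ to an integer of absolute value at
most $C\cdot(Nm^3)^{m/4}$.

A standard argument shows that these integers determine the class in
$\Omega^B_m$ up to finitely many choices. The fibre $K(\Z,3)$ of $B\to P$ is a
rational $3$-sphere, and the Euler class $\pm\kappa$ is a non-zero element of
the polynomial ring $H^*(P;\Q)$. By the Gysin sequence $H^*(B;\Q)$ is generated
by the $x_j$ and the Pontrjagin classes. Moreover $B$ is simply connected and
of finite type. The Pontrjagin--Thom construction and Serre's finiteness
theorems (see \cite{St}) therefore show that $\Omega^B_m$ is finitely generated
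and that the fundamental class induces
$\Omega^B_m\otimes\Q\cong H_m(B;\Q)$. So the classes on which all the above
integers vanish form a finite group.
\end{proof}

\section{Examples}\label{examples}

Lemma \ref{plane} makes no assumption on $p_1$ and can be checked by hand for
linear actions. Let $V$ be the irreducible complex $S^3$-representation of even
dimension $n$. Its set of weights is $A=\{\pm1,\pm3,\dots,\pm(n-1)\}$. The
action on $M=P(\C\oplus V)=\C P^n$ satisfies $(\ast)$, and its $S^1$-fixed
points are $o=[1:0]$ and the weight lines $q_b$, $b\in A$. One finds
\[
w(o)=\sum_{a\in A}a^2,\qquad
w(q_b)=b^2+\sum_{a\in A}(a-b)^2=w(o)+(n+1)b^2 .
\]
On the other hand, the map $f$ for $q_b$ pulls the tautological bundle back to
a bundle of degree $\pm b$ on the line $S^3/S^1\subset\C P^2$. Since
$p_1(\C P^n)$ is $n+1$ times the square of a generator,
$\langle f^*p_1(M),[\C P^2]\rangle=(n+1)b^2$, in agreement with the lemma.

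In particular, $w(q)\leq w(o)$ can fail without the condition on $p_1$. Dessai
\cite[\S 4]{De1} constructs families showing that Theorem \ref{main} itself
fails if either this condition or the $S^3$-fixed point is dropped.

\begin{thebibliography}{GZ2}
\small

\bibitem[AB]{AB} M.~F. Atiyah and R. Bott: The moment map and equivariant
cohomology, {\em Topology} {\bf 23} (1984), 1--28.

\bibitem[BV]{BV} N. Berline and M. Vergne: Z\'eros d'un champ de vecteurs et
classes caract\'eristiques \'equivariantes, {\em Duke Math. J.} {\bf 50}
(1983), 539--549.

\bibitem[Bo]{Bo} R. Bott: Vector fields and characteristic numbers,
{\em Michigan Math. J.} {\bf 14} (1967), 231--244.

\bibitem[De1]{De1} A. Dessai: Bordism-finiteness and semi-simple group actions,
arXiv:math/0003176 (2000).

\bibitem[De2]{De2} A. Dessai: Homotopy complex projective spaces with
$Pin(2)$-action, arXiv:math/0102061 (2001).

\bibitem[GZ1]{GZ1} K. Grove and W. Ziller: Curvature and symmetry of Milnor
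spheres, {\em Ann. of Math.} {\bf 152} (2000), 331--367.

\bibitem[GZ2]{GZ2} K. Grove and W. Ziller: Lifting group actions and
nonnegative curvature, arXiv:0801.0767 (2008).

\bibitem[HH]{HH} I. Hambleton and J.-C. Hausmann: Equivariant principal bundles
over spheres and cohomogeneity one manifolds, arXiv:math/0103134 (2001).

\bibitem[HY]{HY} A. Hattori and T. Yoshida: Lifting compact group actions in
fiber bundles, {\em Japan. J. Math.} {\bf 2} (1976), 13--25.

\bibitem[MS]{MS} J.~W. Milnor and J.~D. Stasheff: {\em Characteristic classes},
Ann. of Math. Studies 76, Princeton University Press, 1974.

\bibitem[St]{St} R.~E. Stong: {\em Notes on cobordism theory}, Princeton
University Press, 1968.

\end{thebibliography}

\end{document}
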